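\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Specht property in positive characteristic]{The Specht property for the Lie algebras $U_n$ and for finite dimensional Lie algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field of characteristic $p>0$. We prove that no finite dimensional non-solvable Lie algebra over $K$ has the Specht property, either for ordinary identities or for the identities of any grading by an abelian group. The variety it generates has at least continuum many subvarieties and contains a finite dimensional algebra with no finite basis of identities. In particular, the theorems of Razmyslov and of Giambruno and Souza on $sl_2$ fail in every odd characteristic. Together with a theorem of Krasilnikov, this shows that a Lie algebra of dimension less than $p$, or a Lie algebra of vector fields on the line, has the Specht property if and only if it is solvable. The Lie algebra $U_n$ of the derivations of the Laurent polynomials in $n$ variables has the Specht property only when $n=1$ and $p=2$. For odd $p$ we give an explicit infinite system of identities which is independent modulo the identities of $U_1$.
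\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras has the Specht property if it and all its subvarieties are defined by finitely many identities. Deciding which varieties have this property is a central problem of PI theory; see \cite{Bah,DrSurvey} for the case of Lie algebras. For finite dimensional Lie algebras the answer is known over two kinds of fields. In characteristic zero, Razmyslov established the Specht property for $sl_2$ (see \cite{RazBook}), and Iltyakov \cite{Ilt} established it for every finite dimensional Lie algebra. Over a finite field it follows from the work of Bahturin and Olshanskii \cite{BO}. Graded versions have been studied too. Giambruno and Souza \cite{GS} proved the Specht property, in characteristic zero, for the three non-trivial gradings on $sl_2$.

Infinite fields of positive characteristic $p$ are less well understood. Vaughan-Lee \cite{VL} for $p=2$, and Drensky \cite{Dr} for every $p$, constructed finite dimensional Lie algebras with no finite basis of identities. These algebras are solvable. On the positive side, Krasilnikov \cite{Kra} proved that there is a finite basis whenever the derived algebra is nilpotent of class less than $p$. Graded results of both kinds for upper triangular matrices are in \cite{MK}. For odd $p$, the algebra $sl_2$ itself has a finite basis, both of ordinary identities \cite{Vas} and of graded identities \cite{Kos}. We know of no earlier result that decides the Specht property for $sl_2$ over these fields.

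The same question arises for the Lie algebras $W_n$ and $U_n$ of the derivations of the polynomials and of the Laurent polynomials in $n$ variables. The $\mathbb Z$-graded identities of $W_1$ in characteristic zero were found in \cite{FKK}. Fidelis and Koshlukov \cite{FK,FK2} treated $U_1$ and positive characteristic, with the ordinary identities as their motivation. The basis in \cite{FK} is infinite, but its members have degree at most 3. So that result leaves open whether the subvarieties can be defined in bounded degree, and whether the variety of ordinary Lie algebras generated by $U_1$ has the Specht property.

In this paper we show that the phenomenon found by Vaughan-Lee and Drensky occurs in the variety of \emph{every} finite dimensional non-solvable Lie algebra, with or without a grading. We prove a stronger, relative statement. If a variety $\mathfrak V$ omits a finite dimensional simple algebra $L$, then adjoining to $\mathfrak V$ a suitable finite dimensional solvable algebra from the variety of $L$ produces a variety with no finite basis. Moreover, there are at least continuum many varieties between $\mathfrak V$ and its join with the variety of $L$. The proof covers $p=2$ and $p=3$ and uses no classification of simple algebras. As a consequence we decide the Specht property for all the algebras $W_n$ and $U_n$, for all their subalgebras when $n=1$, and for all Lie algebras of dimension less than $p$.

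Two ideas come from earlier work. The first underlies the examples in \cite{VL,Dr}: substituting into a variable that occurs through a $p$-th power can only create further $p$-th powers. The second is Razmyslov's: an alternating central polynomial absorbs the coefficients of a characteristic polynomial \cite{RazBook,Row}. We combine them by expanding Lie polynomials around a one-dimensional subalgebra spanned by an element that is not ad-nilpotent.

Our results concern subvarieties. They do not decide whether $U_1$ itself has a finite basis of ordinary identities when $p\ge5$. They do not address the corresponding problem in characteristic zero, for which see \cite{DMS}. We also do not classify the solvable algebras of dimension at least $p$ that have the Specht property.

\section{Definitions and preliminary results}

Throughout, $K$ is an infinite field of characteristic $p>0$ and $G$ is an abelian group, written additively. Let $X=\bigcup_{g\in G}X_g$ be a disjoint union of countably infinite sets, and let $F=\bigoplus_g F_g$ be the free $G$-graded Lie algebra over $K$ on $X$. A \emph{$T_G$-ideal} is a graded ideal of $F$ which is stable under the graded endomorphisms of $F$. We write $T_G(A)$ for the $T_G$-ideal of the graded identities of an algebra, or of a variety, $A$. As $K$ is infinite, every $T_G$-ideal is spanned by multihomogeneous polynomials. Taking $G=0$ gives ordinary identities.

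The variety generated by $A$ is denoted by $\var(A)$. The join $\mathfrak V\vee\mathfrak W$ of two varieties is defined by $T_G(\mathfrak V)\cap T_G(\mathfrak W)$. An algebra has the Specht property if its variety does. A variety has \emph{infinite axiomatic rank} if there is no $r$ for which it can be defined by identities in at most $r$ variables each. Such a variety has no finite basis, and no basis of bounded degree. The latter conclusion is meaningful for infinite groups $G$ as well.

We shall meet Lie algebras over extension fields of $K$. Their identities, and the varieties they generate, are always taken over $K$.

\begin{lemma}\label{scalars}
Let $A$ be a graded Lie algebra over a field $E\supseteq K$.
\begin{enumerate}
\item If $C$ is a commutative associative $E$-algebra, then $A\otimes_EC\in\var(A)$.
\item If $M$ is a graded $K$-subalgebra of $A$, then $M$ and its $E$-span have the same graded identities.
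\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be an identity of a graded $K$-algebra $M$. Substitute for its variables linear combinations of elements of $M$ of the proper degrees, with indeterminate coefficients. The result is a polynomial in these coefficients which vanishes on $K$, hence it is zero. So $f$ holds in $M\otimes_KC$ for every commutative $K$-algebra $C$. Both assertions follow by passing to homomorphic images.
\end{proof}

A graded Lie algebra $L$ is \emph{graded simple} if $[L,L]\neq0$ and $L$ has no graded ideals other than $0$ and $L$.

\begin{lemma}\label{data}
Let $L$ be a finite dimensional graded simple Lie algebra over a field $E\supseteq K$. There exist a finite extension $\Omega$ of $E$, a Lie algebra $S$ over $\Omega$ of finite dimension $d\geq2$, and subspaces $S_g\subseteq S$, almost all zero, with the following properties.
\begin{enumerate}
\item We have $S=\sum_g S_g$ and $[S_g,S_{g'}]\subseteq S_{g+g'}$. The external direct sum $\widehat S=\bigoplus_gS_g$ is a graded Lie algebra with $T_G(\widehat S)=T_G(L)$.
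\item The operators $\ad a$, $a\in S$, generate the associative algebra $\End_\Omega(S)$.
\item There are $g_0\in G$ and $h\in S_{g_0}$ such that $\ad h$ is not nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\overline E$ be an algebraic closure of $E$. Since $L=[L,L]$, the quotient of $L\otimes_E\overline E$ by a maximal ideal, not necessarily graded, is a simple non-abelian algebra. By Burnside's theorem its adjoint operators generate its full endomorphism algebra. The maximal ideal is defined over a finite extension $\Omega$ of $E$. Let $S$ be the corresponding quotient of $L\otimes_E\Omega$, and let $S_g$ be the image of $L_g\otimes_E\Omega$. Then (2) holds.

The natural graded homomorphism $L\otimes_E\Omega\to\widehat S$ is onto. Its restriction to $L$ is non-zero, hence injective. Thus (1) follows from Lemma~\ref{scalars}.

The set $\bigcup_g\ad S_g$ is closed under commutators. If all its members were nilpotent, it would generate a nilpotent associative algebra, by Jacobson's theorem on weakly closed sets \cite[Chapter II, \S2]{Jac}. This contradicts (2), and (3) follows.
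\end{proof}

We need the following classical fact about central polynomials; see \cite[\S1.4]{Row}.

\begin{theorem}\label{central}
For every $d$ there is a multilinear associative polynomial
\[
c(Y_1,\dots,Y_{d^2};Y'_1,\dots,Y'_l)
\]
with integer coefficients, alternating in $Y_1,\dots,Y_{d^2}$, whose values on the $d\times d$ matrices over any field are scalar matrices, not all zero.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be a finite dimensional graded simple Lie algebra over a field $E\supseteq K$. Let $\mathfrak V$ be a variety of $G$-graded Lie algebras over $K$ which does not contain $L$. Then there is a graded algebra $B\in\var(L)$, finite dimensional over $E$ and with nilpotent derived algebra, such that $\mathfrak V\vee\var(B)$ has infinite axiomatic rank.
\end{theorem}

\section{Graded identities of graded simple algebras}\label{simple}

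In this section we prove Theorem~\ref{main}. Fix $\Omega$, $S$, $S_g$, $g_0$ and $h$ as in Lemma~\ref{data}. Tensor products are taken over $\Omega$.

Choose a basis $\{s_{g,j}\}_j$ of each $S_g$. Let $R$ be the polynomial ring over $\Omega$ in the commuting indeterminates
\[
t_x\quad(x\in X_{g_0}),\qquad z_{x,j}\quad(x\in X_g,\ 1\le j\le\dim S_g,\ g\in G).
\]
Put $t_x=0$ for $x\notin X_{g_0}$, and let $Z$ be the ideal of $R$ generated by all the $z_{x,j}$. Define a homomorphism of Lie $K$-algebras $\varphi\colon F\to S\otimes R$ by
\[
\varphi(x)=h\otimes t_x+\sum_j s_{g,j}\otimes z_{x,j},\qquad x\in X_g.
\]
Then $\varphi(F_g)\subseteq S_g\otimes R$. Also $\varphi(T_G(L))=0$, because $\varphi$ factors through a graded homomorphism into $\widehat S\otimes R$.

Modulo $S\otimes Z$, all the elements $\varphi(x)$ are multiples of $h$, so they commute. Therefore, for $u\in F_g$,
\begin{equation}\label{expand}
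\varphi(u)=h\otimes\tau(u)+\sum_js_{g,j}\otimes\eta_j(u),\qquad \eta_j(u)\in Z.
\end{equation}
Here $\tau(u)=\sum a_xt_x$, where $\sum a_xx$ is the linear part of $u$. In particular $\tau(u)=0$ when $g\ne g_0$.

Fix a power $q>1$ of $p$ and an integer $k\ge1$, and put $\nu=qk$. They will be specified later.

\begin{definition}
The \emph{residue} of a monomial of $R$ is the sum, over all $x$, of the remainders modulo $q$ of the exponents of the $t_x$. For $m\geq 0$, let $R_m$ be the span of the monomials of residue at most $m$ in which the exponents of all the $z_{x,j}$ are divisible by $q$. Let $I_m$ be the span of the $G$-homogeneous elements $u\in F$ such that
\begin{equation}\label{defI}
\varphi(u)\in h\otimes(R_m\cap Z^{\nu})+S\otimes Z^{\nu+1}.
\end{equation}
\end{definition}

Condition \eqref{defI} is linear in $u$, so every $G$-homogeneous element of $I_m$ satisfies it. Note also that $R_m$ is the span of the products $ab^q$, where $a$ is a polynomial of degree at most $m$ in the $t_x$ and $b\in R$. This is because the map $b\mapsto b^q$ is additive.

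\begin{lemma}\label{chain}
The spaces $I_0\subseteq I_1\subseteq\cdots$ are $T_G$-ideals containing $T_G(L)$.
\end{lemma}
\begin{proof}
Since $\varphi(T_G(L))=0$, they contain $T_G(L)$. Let $u\in I_m$ and $v\in F$ be $G$-homogeneous. By \eqref{expand}, \eqref{defI} and $[h,h]=0$, we have $\varphi([u,v])\in S\otimes Z^{\nu+1}$. Hence $I_m$ is an ideal.

Let $\theta$ be a graded endomorphism of $F$. Define an endomorphism $\theta^*$ of the $\Omega$-algebra $R$ by
\[
\theta^*(t_x)=\tau(\theta x),\qquad \theta^*(z_{x,j})=\eta_j(\theta x).
\]
By \eqref{expand}, the equality $\varphi\theta=(1\otimes\theta^*)\varphi$ holds on $X$, and hence on $F$. The map $\theta^*$ preserves $Z$ and its powers. It sends each $t_x$ to a linear form in the indeterminates $t$, and $\theta^*(ab^q)=\theta^*(a)\theta^*(b)^q$. So it preserves $R_m$ too. Therefore $\theta(I_m)\subseteq I_m$.
\end{proof}

We now realize the union of this chain by a finite dimensional algebra. Let $\mathfrak m=(\varepsilon_1,\dots,\varepsilon_\nu)$ be the maximal ideal at the origin in the polynomial ring $\Omega[\varepsilon_1,\dots,\varepsilon_\nu]$. Let $\mathfrak f$ be the span of the $q$-th powers of the monomials of degree $k$. Consider the graded subalgebra $\widetilde B$ of $\widehat S\otimes\Omega[\varepsilon_1,\dots,\varepsilon_\nu]$ with components
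\[
\widetilde B_{g_0}=\Omega h\oplus(S_{g_0}\otimes\mathfrak m),\qquad \widetilde B_g=S_g\otimes\mathfrak m\quad(g\ne g_0),
\]
and its graded subspace $J$ with components
\[
J_g=(S_g\cap\Omega h)\otimes\mathfrak f+S_g\otimes\mathfrak m^{\nu+1}.
\]
Since $[h,h]=0$, we have $[J,\widetilde B]\subseteq\widehat S\otimes\mathfrak m^{\nu+1}\subseteq J$. So $J$ is an ideal, and we put $B=\widetilde B/J$. This algebra is finite dimensional over $E$, and it lies in $\var(L)$ by Lemma~\ref{scalars}. Its derived algebra lies in the image of $\widehat S\otimes\mathfrak m$, so it is nilpotent.

\begin{lemma}\label{algebraB}
We have $T_G(B)=\bigcup_mI_m$. Every graded identity of $B$ in at most $r$ variables belongs to $I_{r(q-1)}$.
\end{lemma}
\begin{proof}
The admissible substitutions in $\widetilde B$ are obtained from $\varphi$ by applying the $\Omega$-algebra homomorphisms $\psi\colon R\to\Omega[\varepsilon_1,\dots,\varepsilon_\nu]$ with $\psi(t_x)\in\Omega$ and $\psi(z_{x,j})\in\mathfrak m$.

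Let $u\in I_m\cap F_g$. A monomial in $R_m\cap Z^\nu$ either lies in $Z^{\nu+1}$, or has the form $ab^q$ with $a$ a monomial in the $t_x$ and $b$ a monomial of degree $k$ in the $z_{x,j}$. In the second case $\psi(b)\in\mathfrak m^k$, so $\psi(ab^q)\in\mathfrak f+\mathfrak m^{\nu+1}$. Since also $\varphi(u)\in S_g\otimes R$, every value of $u$ on $\widetilde B$ lies in $J_g$. Thus $I_m\subseteq T_G(B)$.

Conversely, let $u$ be a graded identity of $B$ in at most $r$ variables. We may suppose that it is multihomogeneous. Write $\varphi(u)=\sum_\mu a_\mu\mu$, where $\mu$ runs over the monomials in the $z_{x,j}$ and each $a_\mu$ is a polynomial in the $t_x$ with coefficients in $S$.

Fix $\mu$ of degree at most $\nu$. It involves at most $\nu$ indeterminates. Let $\psi$ send these to distinct $\varepsilon_i$, the other $z_{x,j}$ to $0$, and the $t_x$ to arbitrary elements of $\Omega$. The resulting value of $u$ lies in $J$, and the coefficient of $\psi(\mu)$ in it is the value of $a_\mu$. As $\Omega$ is infinite, we conclude that $a_\mu=0$ unless $\mu$ is a $q$-th power of degree $\nu$. In that case all the coefficients of $a_\mu$ lie in $\Omega h$. Finally, $a_\mu$ involves at most $r$ indeterminates, so its monomials have residue at most $r(q-1)$. Hence $u\in I_{r(q-1)}$.
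\end{proof}

It remains to choose $q$ and $k$ so that the chain does not stabilize. Fix distinct variables $x_0,x_1,\ldots$ in $X_{g_0}$, leaving infinitely many unused, and write $t_i=t_{x_i}$.

\begin{definition}\label{frob}
A sequence $w_1,w_2,\ldots$ of multihomogeneous elements of $F$ of strictly increasing degrees is a \emph{Frobenius sequence} if
\[
\varphi(w_n)=\gamma^qf_1\cdots f_n\,\varphi(x_0)\qquad\text{for all }n.
\]
Here $q$ is a power of $p$, $0\neq\gamma\in Z$, and the $f_i\in R$ satisfy $f_i\equiv\alpha t_i^e\pmod Z$, for some $0\ne\alpha\in\Omega$ and some integer $e$ with $1\le e<q$.
\end{definition}

Given such a sequence, we form $I_m$ and $B$ with this $q$, and with $k$ the largest integer such that $\gamma\in Z^k$.

\begin{lemma}\label{strict}
If $w_1,w_2,\ldots$ is a Frobenius sequence, then $w_n\in I_{ne+1}$ and $w_n\notin I_{ne}$.
\end{lemma}
\begin{proof}
Let $\gamma_0\ne0$ be the component of $\gamma$ of degree $k$ in the $z_{x,j}$. Then
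\[
\varphi(w_n)\equiv h\otimes\alpha^n\gamma_0^q\,t_0t_1^e\cdots t_n^e\pmod{S\otimes Z^{\nu+1}}.
\]
The right-hand side is non-zero and has degree $\nu$ in the $z_{x,j}$. All exponents in $\gamma_0^q$ are divisible by $q$, and $1\le e<q$. So every monomial on the right-hand side lies in $R_{ne+1}$ and has residue exactly $ne+1$.
\end{proof}

\begin{proposition}\label{exist}
If $L\notin\mathfrak V$, then $T_G(\mathfrak V)$ contains a Frobenius sequence.
\end{proposition}
\begin{proof}
For a $d\times d$ matrix $A$ over a commutative ring, write
\[
\det(1-\lambda A)^d=\sum_{i=0}^{d^2}\chi_i(A)\lambda^i.
\]
Since $\ad h$ is not nilpotent, $\alpha=\chi_e(\ad h)\neq0$ for some $e\ge1$. Choose a power $q$ of $p$ with $q>e$.

Let $c(Y;Y')$ be the polynomial of Theorem~\ref{central}. It is multilinear, so its values on matrices over any commutative $\Omega$-algebra are scalar. It is alternating in the $d^2$ variables $Y_i$, and left multiplication by $1-\lambda A$ on the $d\times d$ matrices has determinant $\det(1-\lambda A)^d$. Hence, on matrices,
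\[
c\bigl((1-\lambda A)Y_1,\dots,(1-\lambda A)Y_{d^2};Y'\bigr)=\det(1-\lambda A)^d\,c(Y;Y').
\]
Put $P_0=c$. For $n\geq1$ introduce a new variable $A_n$, and let $P_n$ be the coefficient of $\lambda^e$ in the polynomial obtained from $P_{n-1}$ by replacing every $Y_i$ with $(1-\lambda A_n)Y_i$. Then $P_n$ is a multihomogeneous associative polynomial with integer coefficients. By induction, the equality
\begin{equation}\label{absorb}
P_n=\chi_e(A_1)\cdots\chi_e(A_n)\,c(Y;Y')
\end{equation}
holds on $d\times d$ matrices over commutative $\Omega$-algebras.

Choose a multihomogeneous $u\in T_G(\mathfrak V)$ which is not an identity of $L$. By Lemma~\ref{data}(1) it takes a non-zero value $b\in S$ on elements of the appropriate subspaces $S_g$. By Lemma~\ref{data}(2) we have $\ad b\ne0$, and the simple algebra $\End_\Omega(S)$ is spanned by products of the form
\[
(\ad a_1)\cdots(\ad a_i)(\ad b)(\ad a_{i+1})\cdots(\ad a_j),\qquad a_1,\dots,a_j\in\textstyle\bigcup_gS_g.
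\]
So $c$ takes a non-zero value on some tuple of such products. In this tuple, replace every occurrence of an $a_i$ by a new variable of the corresponding degree, and every occurrence of $b$ by a copy of $u$ in new variables. Substitute the resulting operators on $F$ for the $Y_i$ and $Y'_i$, and substitute $\ad x_i$ for $A_i$. Then each $P_n$ becomes an operator on $F$, and we set
\[
w_n=P_0^{\,q-1}P_n(x_0).
\]
These elements are multihomogeneous, and $\deg w_{n+1}=\deg w_n+e$. Each monomial of $P_0^{q-1}P_n$ contains the adjoint operator of a copy of $u$, so $w_n\in T_G(\mathfrak V)$.

Under $\varphi$, the operator $P_0$ becomes multiplication by a scalar $\gamma\in R$. We have $\gamma\ne0$, since $\gamma$ specializes to the non-zero value of $c$ chosen above. Modulo $Z$, the operators substituted for the $Y_i$ are polynomials in $\ad h$. They therefore lie in a module spanned by $d<d^2$ elements, and alternation gives $\gamma\in Z$. By \eqref{absorb},
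\[
\varphi(w_n)=\gamma^qf_1\cdots f_n\,\varphi(x_0),\qquad f_i=\chi_e(\ad\varphi(x_i)).
\]
As $\chi_e$ is homogeneous of degree $e$, we have $f_i\equiv\alpha t_i^e\pmod Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a Frobenius sequence $w_1,w_2,\ldots$ in $T_G(\mathfrak V)$, and form the corresponding ideals $I_m$ and algebra $B$. By Lemmas~\ref{algebraB} and~\ref{strict}, all the $w_n$ lie in $T=T_G(\mathfrak V)\cap T_G(B)$.

Suppose that $T$ is generated by polynomials in at most $r$ variables each. By Lemma~\ref{algebraB} these generators lie in $I_{r(q-1)}$, and Lemma~\ref{chain} gives $T\subseteq I_{r(q-1)}$. But $w_n\notin I_{r(q-1)}$ once $ne\ge r(q-1)$, by Lemma~\ref{strict}. This contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{nonsolvable}
Let $A$ be a non-solvable $G$-graded Lie algebra, finite dimensional over a field $E\supseteq K$. Then $\var(A)$ contains a solvable graded algebra, finite dimensional over $E$, which generates a variety of infinite axiomatic rank. In particular, $A$ does not have the Specht property.
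\end{corollary}
\begin{proof}
The derived series of $A$ stabilizes at a non-zero perfect graded ideal. The quotient $L$ of this ideal by one of its maximal graded ideals is graded simple, and $L\in\var(A)$. Apply Theorem~\ref{main} to $L$ and the variety consisting of the zero algebra.
\end{proof}

For $p>2$ the corollary applies to $sl_2$ with the trivial grading, and with each of the three gradings considered in \cite{GS,Kos}. It applies to $sl_m$, $m\geq3$, in every positive characteristic and with any grading by an abelian group, in particular with the Pauli and Cartan gradings.

\section{Identities of Lie algebras of vector fields}

In this section $G=0$. Write $D_n$ for the Lie algebra of the $K$-derivations of the field $K(\xi_1,\dots,\xi_n)$. It contains
\[
W_n=\Der K[\xi_1,\dots,\xi_n]\quad\text{and}\quad U_n=\Der K[\xi_1^{\pm1},\dots,\xi_n^{\pm1}].
\]

\begin{theorem}\label{fields}
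\leavevmode
\begin{enumerate}
\item No non-solvable subalgebra of $D_n$ has the Specht property.
\item A subalgebra of $D_1$ has the Specht property if and only if it is solvable.
\item The algebras $W_n$ and $U_n$ have the Specht property if and only if $n=1$ and $p=2$.
\end{enumerate}
\end{theorem}

For the positive assertions we use the following result.

\begin{theorem}[Krasilnikov \cite{Kra}]\label{kras}
Over an infinite field of characteristic $p$, every Lie algebra whose derived algebra is nilpotent of class less than $p$ has a finite basis of identities.
\end{theorem}

The hypothesis is expressed by an identity, so all such algebras have the Specht property.

\begin{proposition}\label{small}
A Lie algebra $A$ of dimension less than $p$ over a field $E\supseteq K$ has the Specht property if and only if it is solvable.
\end{proposition}
\begin{proof}
Necessity is Corollary~\ref{nonsolvable}. Suppose that $A$ is solvable. Lie's theorem holds for modules of dimension less than $p$, since its usual proof only divides by dimensions of subspaces. So $\ad A$ is triangular over the algebraic closure of $E$. It follows that $[A,A]$ is nilpotent, of class at most $\dim A<p$. Now apply Theorem~\ref{kras}.
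\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
Every derivation in $D_n$ vanishes on $E=K(\xi_1^p,\dots,\xi_n^p)$. Thus $D_n$ is a Lie algebra over $E$, of dimension $np^n$. Let $M$ be a $K$-subalgebra of $D_n$ and let $A$ be its $E$-span. By Lemma~\ref{scalars}, $\var(M)=\var(A)$. In particular, $M$ is solvable exactly when $A$ is. Assertion (1) now follows from Corollary~\ref{nonsolvable}.

Let $n=1$ and let $M$ be solvable. If $\dim_EA<p$, we apply Proposition~\ref{small}. Otherwise $A=D_1$. For $p>2$ this is impossible, because the elements $\xi^i\,d/d\xi$, $i=0,1,2$, span a copy of $sl_2$. For $p=2$ the algebra $D_1$ has dimension 2 over $E$. Its derived algebra is then abelian, and Theorem~\ref{kras} applies. This proves (2), and also (3) for $n=1$ and $p=2$.

If $p>2$, then $W_n$ contains $sl_2$. If $p=2$ and $n\ge2$, write $\partial_i=\partial/\partial\xi_i$. The projective vector fields
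\[
\partial_i,\qquad \xi_i\partial_j,\qquad \xi_i(\xi_1\partial_1+\xi_2\partial_2),\qquad i,j\in\{1,2\},
\]
span a copy of the simple algebra $sl_3$ in $W_n$. In both cases $W_n$ and $U_n$ are non-solvable, and (1) applies.
\end{proof}

\section{Independence of graded identities}

We return to an arbitrary abelian group $G$. A set of polynomials is \emph{independent modulo} a $T_G$-ideal $T$ if none of its members lies in the $T_G$-ideal generated by $T$ and the remaining members.

\begin{lemma}\label{indep}
In the setting of Section~\ref{simple}, every Frobenius sequence is independent modulo $T_G(L)$.
\end{lemma}
\begin{proof}
Suppose that $w_n$ lies in the $T_G$-ideal generated by $T_G(L)$ and the $w_m$ with $m\neq n$. For $m>n$, the non-zero homogeneous components of the consequences of $w_m$ have degree greater than $\deg w_n$. Comparing components of degree $\deg w_n$, we see that $w_n$ already follows from $T_G(L)$ and $w_1,\dots,w_{n-1}$. By Lemmas~\ref{chain} and~\ref{strict}, all of these lie in the $T_G$-ideal $I_{(n-1)e+1}\subseteq I_{ne}$. But $w_n\notin I_{ne}$.
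\end{proof}

\begin{theorem}\label{interval}
Let $L$ and $\mathfrak V$ be as in Theorem~\ref{main}. The lattice of varieties between $\mathfrak V$ and $\mathfrak V\vee\var(L)$ contains, as a partially ordered set, a copy of the set of all subsets of $\mathbb N$. In particular, it has at least continuum many elements and satisfies neither chain condition.
\end{theorem}
\begin{proof}
By Proposition~\ref{exist} there is a Frobenius sequence $w_1,w_2,\ldots$ in $T_G(\mathfrak V)$. For $\Lambda\subseteq\mathbb N$, let $T_\Lambda$ be the $T_G$-ideal generated by $T_G(\mathfrak V)\cap T_G(L)$ and the $w_n$ with $n\notin\Lambda$. Then
\[
T_G(\mathfrak V)\cap T_G(L)\subseteq T_\Lambda\subseteq T_G(\mathfrak V).
\]
By Lemma~\ref{indep}, $w_n\in T_\Lambda$ if and only if $n\notin\Lambda$. So the varieties defined by the $T_\Lambda$ are ordered by inclusion in the same way as the sets $\Lambda$.
\end{proof}

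From now on we consider ordinary identities. For $sl_2$ and $U_1$ the independent system can be written without appealing to Theorem~\ref{central}. Define operators on $F$ by
\begin{align*}
s_0(y_1,y_2,y_3)&=\sum_{\sigma\in S_3}\sgn(\sigma)\,\ad y_{\sigma(1)}\ad y_{\sigma(2)}\ad y_{\sigma(3)},\\
s_n(y_1,y_2,y_3)&=\sum_{j=1}^3s_{n-1}\bigl(y_1,\dots,(\ad x_n)^2y_j,\dots,y_3\bigr),\qquad n\ge1,
\end{align*}
where in the $j$-th summand only the $j$-th argument is changed.

\begin{proposition}\label{explicit}
Let $p>2$. The Lie polynomials
\[
w_n=s_0(y_1,y_2,y_3)^{p-1}\,s_n(y_1,y_2,y_3)(x_0),\qquad n\geq1,
\]
are independent modulo the identities of $sl_2(K)$. Hence they are independent modulo the identities of $W_1$ and of $U_1$.
\end{proposition}
\begin{proof}
Take $\Omega=K$ and $S=L=sl_2(K)$, with the basis $a$, $h$, $b$ in which $[h,a]=2a$, $[h,b]=-2b$ and $[a,b]=h$. A direct computation gives
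\[
s_0(a,h,b)=-\bigl((\ad h)^2+2\ad a\ad b+2\ad b\ad a\bigr)=-8.
\]
Since $s_0$ is trilinear and alternating, on $S\otimes R$ it is multiplication by $-8$ times the determinant of its arguments. Put $\gamma=-8\det(\varphi(y_1),\varphi(y_2),\varphi(y_3))$. This is a non-zero element of $Z$.

Applying a linear operator to each argument of a determinant in turn, and adding the results, multiplies the determinant by the trace of the operator. By induction, $s_n$ therefore becomes multiplication by $\gamma f_1\cdots f_n$ under $\varphi$, where
\[
f_i=\tr\bigl((\ad\varphi(x_i))^2\bigr)\equiv8t_i^2\pmod Z.
\]
Thus the $w_n$ form a Frobenius sequence with $q=p$ and $e=2$, and Lemma~\ref{indep} applies. The last assertion holds because $sl_2(K)\subseteq W_1\subseteq U_1$.
\end{proof}

We finish with two applications of the relative form of the results.

\begin{corollary}
Let $p\ge5$. There are at least continuum many varieties between $\var(sl_2)$ and $\var(U_1)$, and one of them has infinite axiomatic rank.
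\end{corollary}
\begin{proof}
The algebra $D_1$ is the $K(\xi^p)$-span of $U_1$, so $\var(D_1)=\var(U_1)$. It is a form of the $p$-dimensional Witt algebra over $K(\xi^p)$, hence it is simple.

In $sl_2$ the operator $(\ad x)^3$ is a multiple of $\ad x$, so $[(\ad x)^3y,(\ad x)y]$ is an identity of $sl_2$. Put $e_i=\xi^{i+1}d/d\xi$, so that $[e_i,e_j]=(j-i)e_{i+j}$. For $x=e_0$ and $y=e_1+e_2$, this polynomial takes the value
\[
[e_1+8e_2,\ e_1+2e_2]=-6e_3\ne0.
\]
Hence $D_1\notin\var(sl_2)$. Apply Theorems~\ref{main} and~\ref{interval} with $L=D_1$ and $\mathfrak V=\var(sl_2)$.
\end{proof}

\begin{corollary}
For every Lie algebra $M$ over $K$ which satisfies a non-trivial identity, there is a finite dimensional solvable Lie algebra $B$ over $K$ such that the identities of $M\oplus B$ have no finite basis.
\end{corollary}
\begin{proof}
A non-zero Lie polynomial is not an identity of the strictly upper triangular matrices of sufficiently large size. So there is $m\ge3$, not divisible by $p$, such that the simple algebra $sl_m(K)$ does not lie in $\var(M)$. Apply Theorem~\ref{main} with $L=sl_m(K)$ and $\mathfrak V=\var(M)$, and note that $\var(M\oplus B)=\var(M)\vee\var(B)$.
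\end{proof}

\end{document}
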